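\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nr}{\nu^{\mathrm{red}}}
\newcommand{\nb}{\nu^{\mathrm{blue}}}
\newcommand{\Red}{\mathsf{Red}}
\newcommand{\Blue}{\mathsf{Blue}}
\newcommand{\cp}{\mathrm{cap}}

\title{Exact Quotas for Semi-Laminar Federated Assemblies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a federated assembly, each parent assembly draws its $n$ members from its child assemblies. Halpern, Procaccia, Shapiro and Talmon studied \emph{semi-laminar} instances, in which people organize both by region and by topic. Under several regularity conditions, they gave a lottery with equal selection chances in which each child is represented proportionally in expectation and falls at most one seat below its quota. We show that this seat need not be lost, and we remove most of the conditions. If the groups of people with identical memberships are large enough, all quotas can be met exactly, on any tree of regions, in each of two cases: no region has two topics that both attract a majority, or nobody signs up for more than $n/2+1$ topics. Outside these cases, a child loses at most four seats, regardless of the size of the instance.
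\end{abstract}

\section{Introduction}

\emph{Federated assemblies}, proposed by Halpern, Procaccia, Shapiro and Talmon~\cite{HPST}, are citizens' assemblies arranged in a directed acyclic graph, with each parent staffed by members of its children. A selection lottery should give every constituent of an assembly the same chance of sitting on it. It should also give every child its proportional share of the parent's seats in expectation, and that share rounded down in every outcome.

The main theorem of~\cite{HPST} concerns \emph{semi-laminar} instances. These have a tree of regions, one assembly for each region and topic, and one further assembly in each region that federates all its topics. The theorem gives the first two guarantees exactly and the third up to one seat. It assumes that no child holds more than a $1-\delta$ fraction of its parent's population, that the overlap between topics is bounded away from both extremes by some $\varepsilon$, and that $n\ge 2/(\varepsilon\delta)$. It also has lower bounds on population sizes. Thus it does not apply, for any $n$, if a single topic interests everyone in some region.

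\paragraph{Technical challenge and our results.}
A person who signs up for many topics has many routes into the cross-topic assembly. To offset this, each topic's assembly must contain the right mix of people with few and with many topics. The mix has to be maintained at every level of the region tree, while each subregion also receives its quota. In~\cite{HPST}, the mix is rounded independently at each node, and the regularity conditions provide room for the resulting mismatches.

We avoid the mismatches by rounding the mix and the quotas together, in one network flow per node. This rounding is correlated with the identities of the people in the child assemblies, which would normally bias their selection chances. We show that the correlation has a fixed sign, and that a single seat in each child can cancel it exactly (Lemma~\ref{lem:route}). A second tool (Lemma~\ref{lem:pool}) lets topics with small shares jointly fill their part of a cross-topic assembly, even when none can reliably do so alone. Our results are as follows.
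\begin{itemize}
\item Under the hypotheses of the theorem of~\cite{HPST}, and under considerably weaker ones, all three guarantees hold \emph{exactly} (Theorem~\ref{thm:exact}(c)).
\item If the equivalence classes are large enough, the parameters $\varepsilon$ and $\delta$ are unnecessary. The guarantees hold exactly, for every $n$, if each region has at most one topic that attracts a majority. They also hold exactly, with topics of any size, if nobody signs up for more than $n/2+1$ topics (Theorem~\ref{thm:exact}(a,b)).
\item With large enough classes and no other assumption, the ex post loss is at most four seats (Theorem~\ref{thm:four}).
\end{itemize}

\paragraph{Related work.}
The closest work is~\cite{HPST}. From it we take the model, and the idea of splitting each topic's assembly into ``selectable'' and ``unselectable'' members, which become our red and blue tokens. Appendix~\ref{app:exact} also adapts its class-by-class sampling at the leaves. Our flow rounding is the cycle-based dependent rounding of Ageev and Sviridenko~\cite{AS} and Gandhi et al.~\cite{GKPS}; the latter established its negative correlation at a vertex. The first step in the proof of Lemma~\ref{lem:pool} is the polymatroid form of Border's theorem~\cite{Border,AFHHM}.

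Related rounding problems arise in randomized apportionment~\cite{GPP} and multi-level apportionment~\cite{SSW}, where seats are counted but their holders need not be inherited. Kalayc{\i} and Micha~\cite{KM} study sequences of panels under metric notions of representation.

\section{Model}

We recall the semi-laminar model of~\cite{HPST}. There is a rooted tree of \emph{regions} and a finite set of \emph{topics}. Each person $i$ lives in one leaf region and signs up for a nonempty set of topics; let $m_i$ be their number. Let $N_r$ be the set of people living in or below region $r$, and let $N_{r,t}\subseteq N_r$ be those signed up for topic $t$. People with the same leaf and the same topics form a \emph{class} $C$. We write $m_C$ for their number of topics.

There is a node $(r,t)$ with population $N_{r,t}$ for each region and topic. If $r$ is not a leaf, this node is a \emph{regional federation}, and its children are the nodes $(c,t)$ for the children $c$ of $r$. Each region also has a \emph{cross-topic federation} $(r,*)$, with population $N_r$, whose children are all the nodes $(r,t)$. Every population has at least $n$ people. An \emph{assignment} gives each node $v$ an assembly $A_v\subseteq N_v$ of size $n$, such that each federation's assembly lies in the union of its children's assemblies.

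\paragraph{Desired properties.}
The \emph{share} $q_{c,f}$ of a child $c$ in a federation $f$ is the fraction of $N_f$ that belongs to $c$, where each person is split equally among the children containing them. A random assignment satisfies
\begin{itemize}
\item \emph{individual representation} if $\Pr[i\in A_v]=n/|N_v|$ for all $v$ and $i\in N_v$;
\item \emph{ex ante child representation} if $\E|A_f\cap A_c|\ge nq_{c,f}$ for all $f$ and all children $c$;
\item \emph{ex post child representation} if always $|A_f\cap A_c|\ge\floor{nq_{c,f}}$ for all such $f,c$.
\end{itemize}
We call it an \emph{exact solution} if it satisfies all three.

\paragraph{Notation.}
For a region $r$, which we usually omit from the notation, put
\[
\rho_t=\frac{|N_{r,t}|}{|N_r|},\qquad
\sigma_t=\frac{n}{|N_{r,t}|}\sum_{i\in N_{r,t}}\frac1{m_i},\qquad
\mu_t=\rho_t\sigma_t=n\,q_{(r,t),(r,*)}.
\]
Then $\sum_t\mu_t=n$. A topic is \emph{thin} in $r$ if $\sigma_t<1$, and \emph{crowded} in $r$ if $1\le\floor{\sigma_t}<\mu_t$. A crowded topic has $\rho_t>\floor{\sigma_t}/(\floor{\sigma_t}+1)\ge1/2$, so it attracts a majority of the region. A topic can be thin only if someone signs up for more than $n$ topics.

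An instance is \emph{spacious} if every class $C$, with leaf $\ell$, satisfies
\[
\sum_{t:\,C\subseteq N_{\ell,t}}\ceil*{\frac{n|C|}{|N_{\ell,t}|}}\le|C|.
\]
This is automatic for a class with $m_C=1$, and it holds whenever $|C|\ge nm_C$. It also holds if $|C|\ge 2m_C$ and all populations have at least $2nm_C$ people. Any instance becomes spacious when its population is replicated enough times, which leaves the shares unchanged.

\section{Ex Post Child Representation}

\begin{theorem}\label{thm:exact}
A semi-laminar instance has an exact solution in each of the following cases.
\begin{enumerate}
\item[(a)] It is spacious, and each region has at most one crowded topic.
\item[(b)] It is spacious, and $m_i\le n/2+1$ for every person $i$.
\item[(c)] Every population has at least $4n$ people, every class has at least two, and each region has no thin topic and at most one crowded topic.
\end{enumerate}
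\end{theorem}

Case (c) strictly extends Theorem~3 of~\cite{HPST}. That theorem has the same two size assumptions, and its remaining hypotheses give $\sigma_t\ge\varepsilon n\ge2$ and $\sigma_t-\mu_t=(1-\rho_t)\sigma_t\ge\delta\varepsilon n\ge2$. Under them, no topic is thin or crowded. Note that none of our three cases restricts the relative sizes of subregions.

\begin{theorem}\label{thm:four}
Every spacious semi-laminar instance has a random assignment that satisfies individual representation, ex ante child representation, and $|A_f\cap A_c|\ge\floor{nq_{c,f}}-4$ for all federations $f$ and children $c$. Ex post child representation holds exactly at every regional federation, and at $(r,*)$ whenever $r$ has at most one crowded topic.
\end{theorem}

The construction fills seats with \emph{tokens}, which carry a class and a color, and replaces tokens by people at the end. We first build the assemblies of each topic, independently of the other topics. We then select each cross-topic assembly from them. This section develops the tools; the longer proofs, including those of the two theorems, are in the appendix.

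\subsection{Regional Federations}

Fix $b\in[0,1)$ with $b\le1/m_i$ for all $i$. We use $b=2/(n+2)$ for Theorem~\ref{thm:exact}(b), and $b=0$ everywhere else. Regard a fraction
\[
\theta_C=\frac{1/m_C-b}{1-b}
\]
of class $C$ as red and the rest as blue. For a node $(r,t)$, define $s\in[0,n]$ and probability distributions $\nr,\nb$ on the classes in $N_{r,t}$ by
\[
s\,\nr(C)=\frac{n|C|}{|N_{r,t}|}\,\theta_C,\qquad
(n-s)\,\nb(C)=\frac{n|C|}{|N_{r,t}|}\,(1-\theta_C).
\]
If $s\in\{0,n\}$, one of the distributions is undefined and is never used. If $b=0$, then $s=\sigma_t$. Put $\psi=s-\floor s$.

A \emph{sorted panel} for $(r,t)$ is a random placement of $n$ tokens on $n$ seats of the following kinds:
\begin{itemize}
\item $\floor s$ \emph{red seats}, each holding a red token whose class has distribution $\nr$;
\item $n-\ceil s$ \emph{blue seats}, each holding a blue token whose class has distribution $\nb$;
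\item if $\psi>0$, one \emph{mixed seat}. Its token is red with probability $\psi$, and given its color, its class has distribution $\nr$ or $\nb$ accordingly.
\end{itemize}
The panel's \emph{bit} is $1$ if there is a mixed seat holding a red token, and $0$ otherwise. The seats may be arbitrarily dependent. In particular, the classes on the red seats may be correlated with the bit.

The \emph{profile} of a random weighted set of tokens maps each class to the expected weight of the tokens of that class. A sorted panel has profile $n|C|/|N_{r,t}|$, as individual representation requires.

We will use the following standard fact~\cite{AS,GKPS}. Its short proof is recalled in Appendix~\ref{app:route}.

\begin{lemma}\label{lem:round}
Let $x$ be a flow in a network with integer supplies and demands. There is a random flow $X$ with $X_e\in\{\floor{x_e},\ceil{x_e}\}$ and $\E X_e=x_e$ for every arc $e$. Moreover, the values on two distinct arcs have covariance at most $0$ if both leave the same node, and at least $0$ if one enters a node and the other leaves it.
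\end{lemma}

The \emph{gadget} of a sorted panel has two nodes, $\Red$ and $\Blue$, with supplies $\floor s$ and $n-\floor s$. An arc from $\Blue$ to $\Red$ carries flow $\psi$. No other arcs enter these nodes, and at most three other arcs, called \emph{outlets}, leave each of them.

\begin{lemma}[Routing]\label{lem:route}
Let a network with flow $x$ contain the gadgets of several sorted panels. Draw $X$ as in Lemma~\ref{lem:round}. Then draw the panels independently, each conditioned on its bit being the value of $X$ on its arc $\Blue\to\Red$. Using only $X$ and fresh randomness, we can send the tokens along the outlets of their color, $X_e$ of them along $e$, so that the tokens on a red outlet $e$ have profile $x_e\nr$ and those on a blue outlet $e$ have profile $x_e\nb$.
\end{lemma}

The idea is that an outlet of $\Red$ receives more tokens, on average, when the bit is $1$. If the mixed seat supplies exactly this surplus, then the red seats are used at the same rate for both values of the bit, and their correlation with it does no harm.

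\begin{lemma}\label{lem:tree}
Fix a topic $t$, and let a sorted panel be given at each leaf $(\ell,t)$. These panels can be coupled and extended to sorted panels at all nodes $(r,t)$ so that every regional federation takes its tokens from its children, $\floor{nq_c}$ or $\ceil{nq_c}$ of them from a child of share $q_c$, and $nq_c$ in expectation. Given the leaf bits and all movements of tokens between seats, each leaf panel has its original distribution conditioned on its own bit.
\end{lemma}

\begin{proof}
We use induction up the tree. Subscript $c$ marks the parameters of a child, and parameters without a subscript belong to the parent. By definition,
\begin{equation}\label{eq:mix}
s\,\nr=\sum_c q_cs_c\,\nr_c,\qquad (n-s)\,\nb=\sum_c q_c(n-s_c)\,\nb_c.
\end{equation}
Build a network with a gadget for each child. Add nodes $\mathsf P,\mathsf M,\mathsf Q$ with demands $\floor s$, $\ceil s-\floor s$ and $n-\ceil s$. For each child add a discard node $\mathsf D_c$, whose only outgoing arc carries $n(1-q_c)$ to a common sink. The outlets carry the following flows, with $0/0=0$:
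\[
\begin{array}{c|cccc}
 &\mathsf P&\mathsf M&\mathsf Q&\mathsf D_c\\\hline
\Red_c& q_cs_c\frac{\floor s}{s}& q_cs_c\frac{\psi}{s}&\text{no arc}&(1-q_c)s_c\\[3pt]
\Blue_c&\text{no arc}& q_c(n-s_c)\frac{\ceil s-s}{n-s}& q_c(n-s_c)\frac{n-\ceil s}{n-s}&(1-q_c)(n-s_c)
\end{array}
\]
By \eqref{eq:mix}, this is a flow, and all supplies and demands are integers.

Apply Lemma~\ref{lem:route}, drawing the entire construction below each child conditioned on that child's bit. The bit is $1$ with the correct probability $\psi_c$, so the distribution below the child is unchanged. Place the tokens reaching $\mathsf P$ on the parent's red seats in uniformly random order. Do the same for $\mathsf Q$ and the blue seats, and place the token reaching $\mathsf M$, if any, on the mixed seat. By \eqref{eq:mix}, the result is a sorted panel. The arc leaving $\mathsf D_c$ gives the claims about the number of tokens from $c$. The last claim is preserved because a panel's bit is determined by the leaf bits and the movements below it.
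\end{proof}

\subsection{Cross-Topic Federations}

Fix a region $r$. Throughout this subsection, the panels at the nodes $(r,t)$ are independent. We want topic $t$ to contribute tokens with the profile
\[
\tau_t(C)=\frac{n|C|}{m_C|N_r|}\quad\text{for }C\subseteq N_{r,t},\qquad \tau_t(C)=0\quad\text{otherwise}.
\]
This profile has total mass $\mu_t$, and $\sum_t\tau_t(C)=n|C|/|N_r|$ for $C\subseteq N_r$. These are the conditions needed for ex ante and individual representation. Since $\theta_C+b(1-\theta_C)=1/m_C$, we have
\begin{equation}\label{eq:target}
\tau_t=\rho_ts_t\,\nr_t+\rho_tb\,(n-s_t)\,\nb_t.
\end{equation}

It suffices to select seats fractionally, and one topic may be exempted even from that.

\begin{lemma}[Seating]\label{lem:seat}
Let $t^*$ be a topic. Suppose the seats of the other topics have weights $z\in[0,1]$, which may depend on those topics' panels. Suppose the weights always total $n-\mu_{t^*}$, and have profile $\tau_t$ in each topic $t\ne t^*$. Then we can select $n$ tokens so that those from each topic $t$ have profile $\tau_t$. At least $\floor{\mu_{t^*}}$ of them come from $t^*$, and at least $\floor{z(t)}$ come from each $t\ne t^*$, where $z(t)$ is the total weight in $t$. The same holds with no exempt topic, if we set $\mu_{t^*}=0$.
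\end{lemma}

\begin{proof}
Take the gadget of $t^*$. Send the red and blue amounts in \eqref{eq:target} to a node whose only outgoing arc carries $\mu_{t^*}$ to a sink, and send the rest directly to the sink. Apply Lemma~\ref{lem:route}; as there is one gadget, we may equivalently draw $X$ given the bit of the existing panel. This selects $K\in\{\floor{\mu_{t^*}},\ceil{\mu_{t^*}}\}$ tokens with profile $\tau_{t^*}$, independently of the other panels.

Next, send $n$ units of flow from a source to a sink. Of these, $\mu_{t^*}$ use a direct arc, and the rest pass through a node for each topic $t\neq t^*$ and then through its seats, according to $z$. Round this flow by Lemma~\ref{lem:round}, conditioned on the direct arc carrying $K$. Whatever $z$ is, the rounded direct arc has the same distribution as $K$. Hence, given the other panels, each of their seats is selected with probability equal to its weight. The arcs into the topic nodes give the lower bounds.
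\end{proof}

When $b=0$ and $\floor{\sigma_t}\ge\mu_t$, we can simply spread weight $\mu_t$ evenly over the red seats of $t$. A thin topic, however, has no red seats. The next lemma lets such topics cover for one another using their blue tokens. In it, a \emph{weighting} is a nonrandom assignment of nonnegative weights to seats, and weights may exceed $1$.

\begin{lemma}[Pooling]\label{lem:pool}
Let $b=0$ and $\kappa=n/k$ for a positive integer $k$. Put $\mathcal P=\{t:\mu_t<\kappa\}$ and $F=\sum_{t\in\mathcal P}\mu_t$. Suppose each $t\in\mathcal P$ has a weighting $Y_t$ that satisfies one of the following conditions.
\begin{enumerate}
\item[(L)] The total weight is $n$, the expected weight on red tokens is $\sigma_t$, and the red and mixed seats together have weight at most $\kappa$.
\item[(H)] The red seats have weight at least $\min(\kappa,F)$.
\end{enumerate}
Then there are weights $0\le z\le Y$ on the seats of these topics, depending only on their panels, that always total $F$ and have profile $\tau_t$ in each $t\in\mathcal P$.
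\end{lemma}

With $\kappa=1$, the lemma says that the topics deserving less than one seat need no help from the others. This leaves only the crowded topics, and Lemma~\ref{lem:seat} handles one of them. For Theorem~\ref{thm:exact}(b), the choice $b>0$ lets all topics but one use their mixed seat without looking at its color. For Theorem~\ref{thm:four}, we average Lemma~\ref{lem:pool} over a range of thresholds $\kappa$.

\section{Discussion}

We have not proved that every semi-laminar instance has an exact solution. Among spacious instances, the only unresolved ones are those in which some region has two crowded topics and, in addition, some person signs up for more than $n/2+1$ topics. There we obtain a loss of at most four seats, and we do not know whether any loss is necessary.

Two further limitations remain. We need size conditions to ensure that a person is not seated twice through different topics. Also, our results concern existence: the proofs use exact conditional expectations and a separation argument, and we do not claim a polynomial-time sampler.

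\appendix

\section{Proofs of Lemmas~\ref{lem:round} and~\ref{lem:route}}\label{app:route}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
No node meets exactly one arc with fractional flow. So, while such arcs remain, they contain a simple cycle if directions are ignored. Push flow around this cycle until some arc becomes integral, choosing the direction at random so that the expected change is zero. Repeating this gives a martingale that ends at an integral flow $X$ within the required bounds.

The covariance of $X_e$ and $X_{e'}$ is the sum, over all steps, of the expected product of their increments. If two arcs at a node both change in a step, they are the only arcs at that node to change. Flow conservation then gives the product the asserted sign.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:route}]
Consider one panel, with bit $I$. If $\psi=0$, match the tokens of each color uniformly at random to the units of flow on the outlets of that color. This gives the required profiles. Now assume $\psi>0$, and consider the outlets $e$ of $\Red$. Put
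\[
\alpha_e=\E[X_e\mid I=1]-\E[X_e\mid I=0].
\]
Lemma~\ref{lem:round} gives $\alpha_e\ge0$. Since $\sum_eX_e=\floor s+I$, we have $\sum_e\alpha_e=1$.

We claim that, on the event $I=1$, we can choose a random outlet $\hat e$ with $X_{\hat e}\ge1$ and $\Pr[\hat e=e\mid I=1]=\alpha_e$. By the supply--demand form of Hall's theorem, it suffices that every nonempty set $S$ of outlets satisfies
\[
\alpha(S)\le\Pr[X(S)\ge1\mid I=1].
\]
There are at most three outlets, so $S$ consists of one outlet, all but one, or all of them. Given $I=1$, the total over all outlets is constant. Hence $X(S)$ is then confined to two consecutive nonnegative integers. Either $X(S)\ge1$ surely, or the probability above equals $\E[X(S)\mid I=1]$, which is at least $\alpha(S)$. This proves the claim.

When $I=1$, send the token of the mixed seat along $\hat e$. For either value of $I$, match the tokens of the red seats uniformly at random to the remaining units of flow. The expected number of these tokens sent along $e$ is $p_e:=\E[X_e\mid I=0]$ for \emph{both} values of $I$.

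Given $I$, these choices are independent of the panel. Therefore each red seat is sent along $e$ with probability $p_e/\floor s$ independently of its class, and the red seats contribute the profile $p_e\nr$. (If there are no red seats, then $p_e=0$.) The mixed seat contributes $\psi\alpha_e\nr$. Finally, $p_e+\psi\alpha_e=\E X_e=x_e$.

The outlets of $\Blue$ carry $n-\ceil s+(1-I)$ units in total, and by Lemma~\ref{lem:round} each has nonnegative covariance with $1-I$. The same argument applies to them with $1-I$ in place of $I$.
\end{proof}

\section{Proof of Lemma~\ref{lem:pool}}

Let $J$ be the set of topics in $\mathcal P$ that satisfy (L). Put $J'=\mathcal P\setminus J$ and $\gamma=\min(\kappa,F)$. Let $\Omega$ consist of the elements of $J'$ and the pairs $(C,t)$ with $t\in J$ and $C\subseteq N_{r,t}$. We give each element a capacity and a target:
\begin{itemize}
\item $\cp(C,t)$ is the $Y_t$-weight on tokens of class $C$ in the panel of $t$, and $\tau(C,t)=\tau_t(C)$;
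\item for $a\in J'$, $\cp(a)=\gamma$ and $\tau(a)=\mu_a$.
\end{itemize}
Note that $\tau(\Omega)=F$. We seek a vector $y$, depending only on the panels of $J$, with
\[
0\le y\le\cp,\qquad y(\Omega)=F,\qquad \E y=\tau.
\]
Given $y$, spread $y(C,t)$ over the corresponding tokens, and $y(a)$ over the red seats of $a$, in proportion to $Y$. Since $y(a)$ is independent of the panel of $a$, the latter weights have profile $\mu_a\nr_a=\tau_a$. The lemma then follows.

\paragraph{Reduction to an inequality.}
It suffices to show that every $S\subseteq\Omega$ satisfies
\begin{equation}\label{eq:border}
\E\,(F-\cp(S))^+\le\tau(\Omega\setminus S).
\end{equation}
Indeed, taking $S=\Omega$ shows that $\cp(\Omega)\ge F$ almost surely. The possible values of $\E y$, subject to the first two constraints, thus form a nonempty compact convex set. Given a linear objective $w$, fill the capacities greedily in decreasing order of $w$ until the total is $F$. Each initial segment $S$ of this order receives $\min(F,\cp(S))$, whose mean is at least $\tau(S)$ by \eqref{eq:border}. Summation by parts gives $w\cdot\E y\ge w\cdot\tau$. So no hyperplane separates $\tau$ from the set, and $\tau$ belongs to it.

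\paragraph{A product bound.}
Fix $S$, and put
\[
U=\Omega\setminus S,\qquad U_t=\{C:(C,t)\in U\},\qquad u=\tau(U),\qquad G=F-\gamma|S\cap J'|.
\]
If $G\le0$, then \eqref{eq:border} is trivial. So assume $G>0$, which implies that $\gamma=\kappa$ or $S\cap J'=\emptyset$.

Call a topic \emph{absent} if it lies outside $\mathcal P$ or in $S\cap J'$, and let $d$ be the number of absent topics. Then
\[
n-G=\sum_{t\notin\mathcal P}\mu_t+\gamma|S\cap J'|\ge\kappa d.
\]
Since $G>0$ and $n=\kappa k$, this forces $d\le k-1$. Consequently,
\begin{equation}\label{eq:room}
n-\kappa d\ge G':=\max(G,\kappa).
\end{equation}

For $t\in J$, take a part of $Y_t$ of total weight $G'$, consisting of all the weight on red and mixed seats and some of the weight on blue seats. This is possible by (L), which also gives $\sigma_t\le\kappa\le G'$. The profile of this part, divided by $G'$, is the probability distribution
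\[
g_t=\frac{\sigma_t\nr_t+(G'-\sigma_t)\nb_t}{G'}.
\]
Let $V_t\in[0,1]$ be the random fraction of this part that lies on classes outside $U_t$. Then
\[
(F-\cp(S))^+\le G\Big(1-\sum_{t\in J}V_t\Big)^+\le G\prod_{t\in J}(1-V_t).
\]
The panels are independent and $\E[1-V_t]=g_t(U_t)$. It therefore remains to prove
\begin{equation}\label{eq:prod}
G\prod_{t\in J}g_t(U_t)\le u.
\end{equation}

\paragraph{Induction.}
We keep $S\cap J'$ fixed and use induction on the number of pairs outside $U$. If there are none, then $u=F-\sum_{a\in S\cap J'}\mu_a\ge G$, because $\mu_a\le\gamma$.

Otherwise choose a pair $(C,t)\notin U$ with $m_C$ as large as possible, and put $\lambda=g_t(C)/\tau_t(C)>0$. We will show that
\begin{equation}\label{eq:step}
g_t(U_t)\le\lambda u.
\end{equation}
This gives
\[
\frac{g_t(U_t)}{g_t(U_t)+g_t(C)}\le\frac{u}{u+\tau_t(C)}.
\]
Multiplying by the induction hypothesis for $U\cup\{(C,t)\}$ then yields \eqref{eq:prod}.

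To prove \eqref{eq:step}, drop the subscript $t$ from $\rho,\sigma,\nr,\nb$. Each class $D\subseteq N_{r,t}$ satisfies
\begin{equation}\label{eq:tilt}
\rho\sigma\,\nr(D)=\tau_t(D),\qquad \rho(n-\sigma)\,\nb(D)=(m_D-1)\,\tau_t(D).
\end{equation}
So $g_t(D)/\tau_t(D)$ is nondecreasing in $m_D$, and $\lambda\ge1/(\rho G')$.

Let $H$ be the set of classes $D\subseteq N_{r,t}$ with $m_D>m_C$. If $H$ is empty, then $g_t(U_t)\le\lambda\tau_t(U_t)\le\lambda u$ and we are done. Otherwise put $\eta=\nb(H)$. A class outside $H$ has $g_t(D)\le\lambda\tau_t(D)$. For a class in $H$, the same bound holds for the red summand of $g_t(D)$. Hence
\[
g_t(U_t)\le\lambda\tau_t(U_t)+\frac{(G'-\sigma)\eta}{G'}.
\]
Since $\lambda\ge1/(\rho G')$, it is enough to show that $u-\tau_t(U_t)\ge\rho(G'-\sigma)\eta$.

Each $D\in H$ belongs to $m_D-1$ other topics, all with the same target $\tau_t(D)$. By \eqref{eq:tilt},
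\[
\sum_{t'\ne t}\tau_{t'}(H)=\rho(n-\sigma)\eta.
\]
Each term of this sum is at most $\tau_t(H)=\rho\sigma\nr(H)\le\rho\sigma\eta$. The last inequality holds because $\nb(D)/\nr(D)$ increases with $m_D$, and $H$ consists of the classes with the largest $m_D$.

Every topic $t'\ne t$ that is not absent contributes at least $\tau_{t'}(H)$ to $u$. For $t'\in J$, this follows from the maximality of $m_C$. For $t'\in J'\setminus S$, the contribution is all of $\mu_{t'}$. Using $\sigma\le\kappa$ and \eqref{eq:room}, we conclude that
\[
u-\tau_t(U_t)\ge\rho\eta\,(n-\sigma-d\sigma)\ge\rho\eta\,(G'-\sigma).\qquad\qed
\]

\section{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

\paragraph{Spacious instances.}
We first describe the leaf panels. For a leaf $(\ell,t)$, send flow $n|C|/|N_{\ell,t}|$ from a source to each class $C$. From $C$, send $\floor s\,\nr(C)$ to a node representing the red seats and $(n-\ceil s)\nb(C)$ to a node representing the blue seats. Send $\psi\nr(C)$ and $(\ceil s-s)\nb(C)$, along a red and a blue arc respectively, to a node representing the mixed seat. Round by Lemma~\ref{lem:round}, create a token for each unit of flow, and order the tokens uniformly within the red seats and within the blue seats. This gives a sorted panel with at most $\ceil{n|C|/|N_{\ell,t}|}$ tokens of class $C$.

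Apply Lemma~\ref{lem:tree} to these panels, independently for each topic. Below we select the cross-topic tokens by Lemma~\ref{lem:seat}, using fresh randomness in each region.

By spaciousness, at most $|C|$ tokens of class $C$ are created over all topics. At the very end, map them to people in $C$ by a uniformly random injection. Every assembly then has $n$ distinct members, and the members of a federation come from its children. Each person in $C$ is seated with probability $1/|C|$ times the expected number of tokens of class $C$. The profiles therefore give individual representation. Lemmas~\ref{lem:tree} and~\ref{lem:seat} give ex ante child representation, and Lemma~\ref{lem:tree} gives ex post child representation at regional federations.

For cases (a) and (b), it remains to find in each region weights for Lemma~\ref{lem:seat} with $z(t)\ge\floor{\mu_t}$ for all $t\neq t^*$.

\paragraph{Case (a).}
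Take $b=0$, and let $t^*$ be the crowded topic, if there is one. Note that $\mu_{t^*}>1$.

For the topics with $\mu_t<1$, apply Lemma~\ref{lem:pool} with $\kappa=1$ and weight $1$ on every seat. Condition (L) holds if $\sigma_t\le1$, and (H) holds otherwise. These topics have $\floor{\mu_t}=0$.

Every remaining topic $t\ne t^*$ has $\sigma_t\ge\mu_t\ge1$ and is not crowded, so $\floor{\sigma_t}\ge\mu_t$. Spread weight $\mu_t$ evenly over its red seats.

\paragraph{Case (b).}
Take $b=2/(n+2)$. Fix a topic and omit its subscript. If $s$ is an integer, put weight $\rho$ on each red seat and $\rho b$ on each blue seat. Otherwise put weight
\[
\lambda=\rho\min\Big(1,\frac{b(n-s)}{1-\psi}\Big)
\]
on the mixed seat. Spread $\rho s-\lambda\psi$ evenly over the red seats, and $\rho b(n-s)-\lambda(1-\psi)$ evenly over the blue seats. By \eqref{eq:target}, these weights have profile $\tau_t$ and total $\mu_t$, provided that the two amounts fit on their seats.

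If $b(n-s)\ge1-\psi$, the red amount is $\rho\floor s$ and the blue amount lies in $[0,n-\ceil s]$, so both fit. Otherwise the blue amount is $0$ and the red amount lies in $[0,\rho s]$. The construction can therefore fail only if
\begin{equation}\label{eq:fail}
b(n-s)<1-\psi\qquad\text{and}\qquad\rho s>\floor s.
\end{equation}
We show that at most one topic satisfies \eqref{eq:fail}; that topic serves as $t^*$.

Let $\pi$ be the fraction of $N_{r,t}$ that signed up for $t$ alone. Since $1-\theta_C=(1-1/m_C)/(1-b)$ and $b/(1-b)=2/n$,
\[
b(n-s)=\frac{2}{|N_{r,t}|}\sum_{i\in N_{r,t}}\Big(1-\frac1{m_i}\Big)\ge1-\pi.
\]
The first inequality in \eqref{eq:fail} thus gives $\psi<\pi$. As $s\ge n\pi>\psi$, we have $\floor s\ge1$. The second inequality gives $\rho\psi>(1-\rho)\floor s\ge1-\rho$. Hence $\rho\pi>1-\rho$.

People who signed up for $t$ alone lie outside every other topic $t'$, so $\rho_t\pi_t\le1-\rho_{t'}$. If both $t$ and $t'$ satisfied \eqref{eq:fail}, we would obtain the contradiction
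\[
\rho_t\pi_t>1-\rho_t\ge\rho_{t'}\pi_{t'}>1-\rho_{t'}\ge\rho_t\pi_t.
\]

\paragraph{Case (c).}
Take $b=0$. Start with provisional leaf panels in which, given the colors, the classes of the tokens are independent. Apply Lemma~\ref{lem:tree} independently for each topic. In each region, let $t^*$ be the crowded topic, if any. No topic is thin, so every other topic has $\floor{\sigma_t}\ge\mu_t$. Spread weight $\mu_t$ evenly over its red seats and apply Lemma~\ref{lem:seat}. All quotas are met, and only red tokens enter the cross-topic assemblies.

These weights are nonrandom, so no decision has used the class of a token. Given the leaf bits and all decisions, each leaf token has class distribution $\nr$ or $\nb$, according to its color. We may therefore redraw the classes in any joint manner with these conditional marginals, without changing any profile. We do so separately in each leaf region $\ell$.

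Let $a_t$ be the number of red tokens at $(\ell,t)$, and put
\[
x_{C,t}=a_t\nr_t(C),\qquad y_{C,t}=(n-a_t)\nb_t(C).
\]
Round $x$ by Lemma~\ref{lem:round}, as a flow from topics through classes to a sink. Round $y$ in the same way. For each topic and color, assign the resulting classes to the tokens in uniformly random order. This gives the required marginals.

Since $\sigma_t\ge1$, we have $a_t\le2\sigma_t$, and so
\[
x_{C,t}\le\frac{2n|C|}{m_C|N_{\ell,t}|}\le\frac{|C|}{2m_C}.
\]
Thus class $C$ has at most $\ceil{|C|/2}$ red tokens over all topics.

Within one topic, it has at most $\ceil{x_{C,t}}+\ceil{y_{C,t}}$ tokens. If $n-\sigma_t<1$, then $y_{C,t}\le1$. Otherwise $n-a_t\le2(n-\sigma_t)$, so $x_{C,t}+y_{C,t}\le2n|C|/|N_{\ell,t}|\le|C|/2$. In both cases the number of tokens is at most $\ceil{|C|/2}+1$, which is at most $|C|$ because $|C|\ge2$.

Now map all red tokens of class $C$ to people in $C$ by a uniformly random injection. In each topic, map the blue tokens by a uniformly random injection to people not used by that topic's red tokens. Every assembly then has distinct members. By symmetry, each token's person is uniform in its class, so the three properties follow as before.\qed

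\section{Proof of Theorem~\ref{thm:four}}

Take $b=0$, and construct the regional assemblies as for spacious instances in Appendix~\ref{app:exact}. In regions with at most one crowded topic, proceed as in case (a). In any other region, it suffices to find weights for Lemma~\ref{lem:seat} with $z(t)\ge\mu_t-4$ for all $t\ne t^*$.

\paragraph{The exempt topic.}
A crowded topic with $\sigma_t>3n/4$ has $\mu_t>\floor{\sigma_t}\ge\ceil{n/2}$, so there is at most one. If there is one, call it $t^*$ and put $\kappa=n/2$. The other topics then have $\mu$-values totaling less than $\floor{n/2}$. If there is none, put $\kappa=n$.

\paragraph{Adequate weightings.}
Consider a threshold $\kappa_l=\kappa/l$, where $l$ is a positive integer. Let $F_l$ be the sum of the values $\mu_t$ that are below $\kappa_l$. Call a weighting of $t\ne t^*$ \emph{adequate} at $\kappa_l$ if
\begin{itemize}
\item $\mu_t<\kappa_l$, and (L) or (H) holds for the threshold $\kappa_l$; or
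\item $\mu_t\ge\kappa_l$, and the red seats have weight at least $\mu_t$.
\end{itemize}
Suppose every $t\ne t^*$ has an adequate weighting $Y_t^l$. Apply Lemma~\ref{lem:pool} to the topics with $\mu_t<\kappa_l$, which do not include $t^*$. For each other $t\ne t^*$, take weight $\mu_t$ from its red seats. We obtain weights $z^l\le Y^l$ with total $n-\mu_{t^*}$ and profiles $\tau_t$, such that
\begin{equation}\label{eq:protect}
z^l(t)=\mu_t\quad\text{whenever }\mu_t\ge\kappa_l.
\end{equation}

The \emph{unit weighting}, which gives every seat weight $1$, is adequate at $\kappa_l$ if
\begin{equation}\label{eq:unit}
\ceil{\sigma_t}\le\kappa_l\qquad\text{or}\qquad\floor{\sigma_t}\ge\max\big(\mu_t,\min(\kappa_l,F_l)\big).
\end{equation}
It is always adequate at $\kappa_1$. Indeed, if the first alternative fails, then $\kappa=n/2$ and $\floor{\sigma_t}\ge\floor{n/2}>F_1\ge\mu_t$. If $\kappa\le4$, we take $z=z^1$ for the unit weightings, and \eqref{eq:protect} finishes the proof.

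\paragraph{Averaging over thresholds.}
Assume $\kappa>4$, and put $h=\ceil{\kappa/4}$. Then $h\ge2$ and $\kappa_h\ge2$. Let $v_l=4/\kappa$ for $l<h$, and choose $v_h\in(0,4/\kappa]$ so that $\sum_{l\le h}v_l=1$. For each $t\ne t^*$ we will find weightings $Y^l_t$, adequate at $\kappa_l$, such that $\sum_lv_lY_t^l$ is the unit weighting.

Given these, $z=\sum_lv_lz^l$ satisfies the hypotheses of Lemma~\ref{lem:seat}. Fewer than $\kappa/\mu_t$ indices $l$ have $\kappa_l>\mu_t$, and their coefficients $v_l$ total less than $4/\mu_t$. By \eqref{eq:protect}, $z(t)>\mu_t-4$, as required.

To find the weightings, fix $t\neq t^*$ and omit its subscript.

\emph{Case 1: $\sigma>3\kappa/4$.} We first check that $t$ is not crowded. If $\kappa=n$, this follows from the definition of $\kappa$. If $\kappa=n/2$, then $n>8$, and a crowded $t\ne t^*$ would have
\[
\floor\sigma<\mu\le n-\mu_{t^*}<n-\floor{3n/4}=\ceil{n/4}.
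\]
This would give $\sigma<\ceil{n/4}\le3n/8$, a contradiction. Hence $\floor\sigma\ge\mu$. Also, $\floor\sigma>3\kappa/4-1\ge\kappa_l$ for $l\ge2$. By \eqref{eq:unit}, we can use the unit weighting for every $l$.

\emph{Case 2: $\sigma$ is an integer, or $\ceil\sigma\le\kappa_h$.} Again \eqref{eq:unit} holds for every $l\le h$, and we use the unit weighting.

\emph{Case 3: neither of the above.} Now $2<\sigma\le3\kappa/4\le n-1$, and the panel has seats of all three kinds. We concentrate the mixed seat on a set $\Lambda$ of large thresholds. Put
\[
\Lambda=\{1\}\ \text{ if }\sigma>\kappa/2,\qquad \Lambda=\{l:l\le\kappa/(2\sigma)\}\ \text{ otherwise}.
\]
Since $h\geq 2$ and $2\sigma\ge\ceil\sigma>\kappa_h$, all elements of $\Lambda$ are smaller than $h$. Let
\[
g=\Big(\sum_{l\in\Lambda}v_l\Big)^{-1}=\frac{\kappa}{4|\Lambda|}.
\]
If $\sigma>\kappa/2$, then $g=\kappa/4$. Otherwise $|\Lambda|\ge\kappa/(4\sigma)$. In both cases,
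\[
g\le\sigma\qquad\text{and}\qquad\sigma+g\le\kappa_l\quad\text{for all }l\in\Lambda.
\]

Put $g_l=g$ for $l\in\Lambda$, and $g_l=0$ otherwise. Let $Y^l$ place weight $g_l$ on the mixed seat, spread $\sigma-\psi g_l$ evenly over the red seats, and spread $n-\sigma-(1-\psi)g_l$ evenly over the blue seats. These weights are nonnegative and total $n$, and the expected weight on red tokens is $\sigma$. Since $\sum_lv_lg_l=1$, the weightings average to the unit weighting.

For $l\in\Lambda$, we have $\mu\le\sigma<\kappa_l$, and the red and mixed seats have weight at most $\sigma+g\le\kappa_l$. So (L) holds. For $l\notin\Lambda$, the red seats have weight $\sigma\ge\mu$ and the mixed seat has none. So (L) holds if $\sigma\le\kappa_l$, and (H) holds otherwise. Thus every $Y^l$ is adequate.\qed

\end{document}
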